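# Running time and height scale of the push-relabel algorithm in the random-field Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

Ground states of the random-field Ising model (RFIM) are commonly computed with the push-relabel algorithm, whose scaling on this model has been known only from simulations. Here the running time is derived rigorously. For $n$ spins and a global update every $\Gamma\propto n$ steps, the number of steps is $\Gamma[\log^*n+O(1)]$, where $\log^*$ is the iterated logarithm. This law holds for first-in first-out and lowest-height queues at every disorder $\Delta$ in $d=1,2$. For the lowest-height queue it holds in any dimension when boundary influence decays exponentially. The lower bound needs no such assumption, so the running time per spin never has a finite infinite-volume limit. The heights in $d=1,2$ are shown to be cut off at the correlation length, up to logarithms, and their typical size in $d=2$ is $\exp[\Theta(\Delta^{-4/3})]$. At the critical point in $d\ge3$ we obtain upper bounds on the dynamic exponents, though not their values.

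## I. Introduction

Local dynamics equilibrate very slowly in magnets with quenched disorder, so much of what is known about these systems comes from exact optimization. The ground state of the RFIM is a minimum cut [1], and the push-relabel (PR) algorithm of Goldberg and Tarjan [2] is a standard way to find it. The algorithm slows down near the zero-temperature transition [3,4], which suggests that its dynamics are governed by static correlations.

Meinke and Middleton [5] examined this link numerically (see also [6,7]). In $d=3$ they found dynamic exponents $z\approx0.43$ for a first-in first-out queue (FIFO) and $z\approx0.93$ for a lowest-height priority queue (LPQ). Their scaling picture has two ingredients. The number of steps per spin is taken to converge in the paramagnetic phase, and the scale of the algorithm's height field is conjectured to be the correlation length. In $d=2$ they fitted this scale to $\Delta^{-2y}\exp(\Delta_0^2/\Delta^2)$.

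Both sides of the link have advanced since. In $d=2$, correlations decay exponentially at every disorder [8,9], and the length at which boundary influence is lost grows as $\exp[\Theta(\Delta^{-4/3})]$ [10]. Maximum flows with polynomially bounded integer capacities can now be found by other methods in time $n^{1+o(1)}$ [11], and in expected time $n\ln^{O(1)}n$ [12]. For FIFO and LPQ on the RFIM, however, the only proven bound we know of is the worst-case $O(n^3)$ [2,13]. Probabilistic analyses of network flow, such as [14], treat other algorithms and ensembles.

This paper determines the running time in the paramagnetic regime to within a bounded number of global updates, and bounds the heights by static quantities. The model and algorithm are defined in Sec. II, and the results are stated in Sec. III. Section IV gives two deterministic tools. The running time is derived in Sec. V. Section VI treats the heights and the critical point, and Sec. VII is a summary.

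## II. Random-field Ising model and the push-relabel algorithm

### A. Model

Spins $s_i=\pm1$ lie on a periodic hypercubic lattice with $n=L^d$ sites, $L\ge3$, and
$$
\mathcal H=-\sum_{\langle ij\rangle}s_is_j-\sum_ih_is_i . \tag{1}
$$
The $h_i$ are independent Gaussians with mean $0$ and variance $\Delta^2>0$. We write $h(S)=\sum_{i\in S}h_i$, let $[S,T]$ be the number of bonds between disjoint sets $S$ and $T$, and put $|\partial S|=[S,S^c]$.

The ground state is almost surely unique. Its *up* sites form the set $V^+$ that maximizes $h(S)-|\partial S|$, and its *down* sites form $V^-$. We use the standard fact that ground states increase with the fields and with the boundary spins.

Let $m(R)$ be the probability that the central spin in a box of radius $R$ (side $2R+1$) differs between the ground states with up and down boundary conditions. The correlation length at level $\delta\in(0,1)$ is $\xi_\delta=\min\{R:m(R)\le\delta\}$. By *exponential decay* we mean
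$$
m(R)\le C\exp(-cR). \tag{2}
$$
This holds for all $\Delta$ in $d=1$, where a site with $|h_i|>2$ screens the boundary, and for all $\Delta$ in $d=2$ [8,9]. In $d\ge3$ it holds for large $\Delta$ [15, App. A] and is expected throughout the paramagnetic phase.

At small $\Delta$, $\xi_\delta$ is of order $\Delta^{-2}$ in $d=1$. For $d=2$, Ding and Wirth [10, Theorem 1.1] proved
$$
\Delta^{-4/3}/C_\delta\le\ln\xi_\delta\le C_\delta\Delta^{-4/3}. \tag{3}
$$
We also use a bound from Sec. 2.4 of their paper, which they trace to Leighton, Shor and Talagrand. With the maximum taken over nonempty subsets of a planar box of radius $\ell>1$, and for $x>0$,
$$
\mathbb P\Big(\max_S\frac{|h(S)|}{|\partial S|}>\Delta\big[C_1(\ln\ell)^{3/4}+x\big]\Big)\le2\exp(-x^2/2). \tag{4}
$$
They treat connected $S$. The general case follows by splitting $S$ into components.

### B. Push-relabel algorithm

We use the rules of [5], with real-valued fields. The state consists of a flow $f_{ij}=-f_{ji}\in[-1,1]$ on the bonds and a height $u_i$ at each site, all initially zero. The excess is $e_i=h_i-\sum_jf_{ij}$. The arc $ij$ has residual strength $r_{ij}=1-f_{ij}$, and is *open* if $r_{ij}>0$ and *closed* otherwise. A site is a *sink* if $e_i<0$, and its *deficit* is then $-e_i$. It is *active* if $e_i>0$ and $u_i<\infty$.

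A *step* serves one active site $i$. While $e_i>0$ and there is an open arc $ij$ with $u_j=u_i-1$, the amount $\min(e_i,r_{ij})$ is pushed along it. If excess remains, $i$ is relabeled by setting $u_i=1+\min\{u_j:ij\text{ open}\}$, where $\min\emptyset=\infty$. The *height of a step* is the value of $u_i$ when the step begins.

After every $\Gamma=\lceil\gamma n\rceil$ steps, a *global update* sets each $u_i$ to the length of a shortest open path from $i$ to a sink, or to $\infty$ if there is none. Here $\gamma\ge1$ is fixed; Ref. [5] uses $\gamma=1$ or $2$. *Period* $j$ consists of the steps between updates $j$ and $j+1$, with the start counted as update $0$.

The algorithm stops, after $N_{\rm PR}$ steps, when no site is active. One last update gives the *final heights*, which are finite exactly on $V^-$. At all times, heights are nondecreasing, sinks have height $0$, and [2]
$$
u_i\le u_j+1\quad\text{for every open arc }ij. \tag{5}
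$$

LPQ always serves an active site of least height. FIFO keeps the active sites in a list and serves the first. A site goes to the back of the list when it becomes active, or if it is still active after its own step. Updates delete sites of infinite height without reordering the others.

FIFO works in *passes*. Pass 1 serves the initial list, and pass $p+1$ serves the sites appended during pass $p$. No site is served twice in a pass. A site that is active when a pass begins is served in that pass, unless its height becomes infinite first.

Ties may be broken arbitrarily in both queues. We call an order of operations *blind* if its choices do not depend on the sizes of the fields or deficits at the current sinks. FIFO and LPQ with a fixed or independently randomized order of ties are blind.

## III. Overview of results

Let $\log^*n$ be the number of times $\ln$ must be applied to $n$ to reach a value at most $1$. The main result is the following.

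**Theorem 1.** *Fix $d$, $\Delta$ and $\gamma$. There is a constant $C$, independent of $L$ and of the tie-breaking, with these properties.*

*(a) For both queues, $N_{\rm PR}\ge\Gamma(\log^*n-C)$ with probability at least $1-C/n$.*

*(b) For both queues when $d=1,2$, and for LPQ in any dimension when (2) holds,*
$$
\mathbb E\,\big|N_{\rm PR}/\Gamma-\log^*n\big|\le C. \tag{6}
$$

*(c) For FIFO in $d\ge3$, (2) implies $\mathbb EN_{\rm PR}\le Cn(\ln n)^{3d}$.*

Thus $N_{\rm PR}/n$ does not converge, as was assumed in [5], although its growth is too slow to conflict with the data. Under (2), solving growing boxes around each site would take linear expected time. Equation (6) shows that the standard algorithm comes within a factor $\log^*n$ of this.

The factor comes from excess that has lost its route to a sink but stays active until the next update. Traps that close late are rare. The rarer they are, the further the algorithm advances in $\Gamma$ steps, so each period roughly exponentiates the scale reached by the previous one.

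The next result concerns the topography.

**Theorem 2.** *(a) For any order of operations, let $B$ be the box of radius $R\ge1$ centered at $v$, with $2R+3\le L$. For integers $k\ge\ln|B|$, the final height satisfies*
$$
\mathbb P(k<u_v<\infty)\le m(R)+\frac{4d\,|B|^{1/2}\ln|B|}{\Delta k}. \tag{7}
$$
*The same bound holds with $|B|=n$ and without the term $m(R)$.*

*(b) Let $d=2$ and $\delta\in(0,1)$. There is $C=C(\delta)$ such that, for $\Delta\le1/C$, $L\ge\exp(C\Delta^{-4/3})$ and any blind order, a uniformly chosen site $v$, conditioned to be down, has*
$$
\Delta^{-4/3}/C\le\ln u_v\le C\Delta^{-4/3} \tag{8}
$$
*with probability at least $1-\delta$.*

Taking $R=\xi=\xi_\delta$ in (7) bounds typical heights by a multiple of $\Delta^{-1}\xi^{d/2}\ln\xi$. This is of order $\xi\ln\xi$ in $d=1$ and $\xi(\ln\xi)^{7/4}$ in $d=2$, which proves the conjectured cutoff up to logarithms. Equation (8) shows that the form fitted in [5] cannot describe the heights as $\Delta\to0$. The exponent $4/3$ is that of Ding and Wirth; what is new is that the algorithm's heights obey it.

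The last result applies at every disorder, including the critical point.

**Theorem 3.** *With $C$ depending only on $d$ and $\gamma$,*
$$
\mathbb E[u_v\mid v\text{ down}]\le C(1+n^{1/2}/\Delta)\ln^2n \tag{9}
$$
*for any order of operations, and for LPQ*
$$
\mathbb EN_{\rm PR}\le C(n+n^{5/2}/\Delta)\ln^2n. \tag{10}
$$

The mean height therefore grows with $L$ with exponent at most $d/2$. If $N_{\rm PR}/n\sim L^z$, then $z_{\rm LPQ}\le3d/2$, compared with $2d$ from the worst-case bound. This is still far above the measured value.

## IV. Auxiliary fields and the ground state

### A. Certificates

For $S\subseteq A$, let $\kappa_A(S)=[S,A\setminus S]-[S,A^c]$. Call $A$ an *up certificate* (upper sign) or a *down certificate* (lower sign) if
$$
\pm h(S)+\kappa_A(S)>0\quad\text{for every nonempty }S\subseteq A. \tag{11}
$$
The upper sign says that $A$ is entirely up in the ground state with all spins outside $A$ held down. By monotonicity, up certificates lie in $V^+$ and down certificates lie in $V^-$. Such tests are familiar in computer vision as partial optimality [16].

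The sets $V^\pm$ are themselves certificates. So are the up sites of a box with down boundary conditions, and the down sites of a box with up boundary conditions.

Let $a_v\le n$ be the least size of a certificate containing $v$. Let $b_v$ be the largest value of $a$ at $v$ and its neighbors. For $2R+3\le L$ we have $\mathbb P(a_v>(2R+1)^d)\le m(R)$. Hence (2) gives, uniformly in $L$,
$$
\mathbb P(b_v>k)\le C\exp(-ck^{1/d}). \tag{12}
$$

**Lemma 1.** *Consider any flow. If $v$ lies in a down certificate $A$, an open path in $A$ leads from $v$ to a sink. If $v$ lies in an up certificate $A$, an open path in $A$ leads from a site of positive excess to $v$.*

*Proof.* In the first case, let $S$ be the set reached from $v$ by open paths in $A$. Each arc from $S$ to $A\setminus S$ carries flow $1$, and each arc from $S$ to $A^c$ carries at least $-1$. Thus $e(S)\le h(S)-\kappa_A(S)<0$, so $S$ contains a sink. The second case follows by reversing the signs of $h$ and $f$. ∎

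By (5), a down site $w$ always has $u_w<a_w$. For an up site $v$, there is always a site $x$ with $e_x>0$ and $u_x\le u_v+a_v-1$.

### B. Chains of steps

The next lemma is a local form of the usual count of nonsaturating pushes [2,13]. It holds for any order of operations.

**Lemma 2.** *The steps can be partitioned into chains. Each step of a chain, except the first, occurs later than its predecessor, at a neighboring site, and at a height lower by one. At most $q=1+2d(2d+1)$ chains start at a given site at a given height.*

*Proof.* Call a step *simple* if it consists of one push that leaves its arc open. Any other step closes an arc or relabels its site.

While $u_i=k$, a given arc $ij$ can be closed only once. Indeed, reopening it requires $u_j=k+1$, after which $i$ cannot push to $j$ from height $k$. So at most $2d+1$ steps at site $i$ and height $k$ are not simple.

Consider a step at $i$ of height $k$ that is not the first such step. The previous one emptied $i$, and a neighbor then reactivated $i$ in a step of height $k+1$. Call that step the *parent*, and link the two if the parent is simple. A simple step is the parent of at most one step, so the links form disjoint chains.

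A chain can start at $(i,k)$ only with the first step there, or with a step whose parent is not simple. There are at most $2d(2d+1)$ such parents, and each pushes to $i$ at most once. ∎

A chain starting at height at most $k$ has at most $k+1$ steps and stays within distance $k$ of its start. It visits no site twice, since heights never decrease in time. Therefore, as long as all steps have had height at most $k$,
$$
\#\{\text{steps}\}\le qn(k+1)^2,\qquad
\#\{\text{steps at any one site}\}\le q(k+1)(2k+1)^d. \tag{13}
$$

## V. Running time at fixed disorder

In this section constants may depend on $d$, $\Delta$ and $\gamma$. Define the *clock* $\tau$ as the index of the current pass for FIFO, and as the largest height of any step begun so far for LPQ. Let $\tau_j$ be its value at update $j$, with $\tau_0=0$.

### A. Closing of the up-spin domains

An *outlet* is an up site that is a sink or has an open arc to a down site. An outlet $v$ has $u_v\le b_v$. Any open path from an up site to a sink reaches an outlet before it leaves $V^+$.

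**Lemma 3.** *An up site $v$ can be an outlet only while $\tau<2b_v$ for LPQ, and only while $\tau\le2b_v^3$ for FIFO.*

*Proof.* For LPQ, every active site has height at least $\tau$ at the moment the clock reaches $\tau$. Lemma 1 then gives $u_v\ge\tau-a_v+1$, and this inequality persists. Together with $u_v\le b_v$, it proves the claim.

For FIFO, write $a=a_v$ and $b=b_v$, and let $A\ni v$ be an up certificate of size $a$. Group the passes into windows of $a$ passes. Suppose $u_v\le b$ when a window begins. At that moment, choose the least $k\ge u_v$ such that no site of $A$ has height $k+1$, and let $S=\{x\in A:u_x\le k\}$. Note that $k<a+b$. We show that some height in $S$ rises during the window.

By (5), all arcs from $A\setminus S$ to $S$ are closed. At the start of the window, therefore,
$$
e(S)=h(S)+\kappa_A(S)+\sum_{i\in S,\,j\notin A}r_{ij}>\sum_{i\in S,\,j\notin A}r_{ij}. \tag{14}
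$$
Mark the positive excess then present in $S$, and suppose that no height in $S$ changes during the window. Every step in $S$ then empties its site, and nothing is pushed from $S$ to $A\setminus S$. Marked excess that is still in $S$ and unabsorbed moves downhill in every pass. After $a\ge|S|$ passes, all of it has been absorbed by sinks in $S$ or pushed out of $A$.

The amount absorbed is at most the initial deficit in $S$. On a bond with $i\in S$ and $j\notin A$, all pushes from $i$ to $j$ precede all pushes from $j$ to $i$, because $u_i$ is fixed and $u_j$ cannot decrease. So the amount pushed out along $ij$ is at most the initial $r_{ij}$. But by (14), the marked excess exceeds the deficit plus the sum of these $r_{ij}$. This is a contradiction.

Each such window thus raises a site of $A$ from a height below $a+b$. After $a(a+b)$ such rises, every height in $A$ is at least $a+b$. Hence $u_v>b$ after $a^2(a+b)\le2b^3$ passes. ∎

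We can now bound the number $N_\downarrow$ of steps at down sites. An up site $v$ pushes to a down site only while it is an outlet. By Lemma 3, and (13) in the case of LPQ, it does so at most $Cb_v^{d+2}$ times.

Consider the maximal stretches of down sites within the chains. A stretch that begins at $w$ has at most $a_w$ steps. It either follows a push from an up site, or starts a chain, and the latter happens at most $qa_w$ times at $w$. Thus
$$
N_\downarrow\le C\sum_vb_v^{d+3}. \tag{15}
$$
Under (2), Eq. (12) gives $\mathbb EN_\downarrow\le Cn$.

### B. Spatial structure of the domains for $d=1,2$

A *domain* is a nearest-neighbor connected component of $V^+$.

**Lemma 4.** *For $d=1,2$, the probability that $v$ lies in a domain extending beyond distance $s$ from $v$ is at most $Cs^{-c}$, uniformly in $L$.*

*Proof.* In $d=1$, any site with $h_i<-2$ stops a domain.

In $d=2$, (2) gives a unique ground state on $\mathbb Z^2$. Occupy a bond if both its ends are up. This bond process has the symmetries of the lattice. It is positively associated by the Harris inequality, since it increases with the independent fields.

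For every such process, Köhler-Schindler and Tassion [17, Theorem 1] proved $p_{\rm long}\ge\phi(p_{\rm short})$. Here $p_{\rm long}$ and $p_{\rm short}$ are the probabilities of crossing a $6\ell\times2\ell$ rectangle in its long and short directions, and $\phi$ is a universal increasing homeomorphism of $[0,1]$.

A horizontal up crossing and a vertical down crossing of a square are equally likely and mutually exclusive. So $p_{\rm long}\le1/2$, and $p_{\rm short}\le\phi^{-1}(1/2)<1$. A path across the annulus $\ell\le|x|_\infty\le3\ell$ crosses one of four such rectangles in the short direction. By the Harris inequality, the annulus has no up crossing with probability at least some $c_0>0$.

Now replace each spin in the annulus by its value in the box of radius $\ell/2$ around it, with up boundary conditions. These local spins have no up crossing with probability at least $c_0-C\ell^2m(\ell/2)$, which exceeds $c_0/2$ for large $\ell$. For $\ell=10,10^2,\dots$, these events depend on disjoint sets of fields and are independent.

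The local spins dominate those of the periodic sample whenever the boxes fit inside it. For $s<L/2$ there are $\log_{10}s-O(1)$ usable annuli, which gives the bound. For $s\ge L/2$ the event is empty. ∎

### C. Timing: upper bound

Assume (2), and let $\mathcal B(t)=\{v:2b_v^3\ge t\}$. By Lemma 3, all outlets at update $j$ lie in $\mathcal B(\tau_j)$.

For LPQ, define $\psi(t)=|\mathcal B(t)|/n$. For FIFO in $d\le2$, let $\psi(t)$ be the fraction of sites lying in domains that meet $\mathcal B(t)$. In both cases,
$$
\mathbb E\psi(t)\le C\exp\big(-ct^{1/(3d)}\big). \tag{16}
$$
For LPQ this is (12). For FIFO, Lemma 4 and a union bound give $\mathbb E\psi(t)\le Cs^{-c}+Cs^d\exp(-ct^{1/(3d)})$, and we take $\ln s$ to be a small multiple of $t^{1/(3d)}$.

For a complete period $j\ge1$, we claim that
$$
\#\{\text{steps at up sites in period }j\}\le Cn\,\psi(\tau_j)\,(\tau_{j+1}+1)^{2d+1}. \tag{17}
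$$
For LPQ, an up site served in this period had height at most $\tau_{j+1}$ just after update $j$. Heights were then exact distances, so the site lies within distance $\tau_{j+1}$ of an outlet. There are at most $n\psi(\tau_j)(2\tau_{j+1}+1)^d$ such sites, and (13) bounds the steps at each. For FIFO, the update gives infinite height to every domain without an outlet. Each of the at most $n\psi(\tau_j)$ remaining up sites is served at most once per pass. This proves (17).

Put $\alpha=1/(4d)$ and $W=1+\sum_{t\ge0}\psi(t)\exp(t^\alpha)$. By (16), $\mathbb EW\le C$. Let $t_*=C_*(1+\ln W)^{1/\alpha}$, with $C_*$ a large constant. Then $\mathbb Et_*^2\le C$, and $\psi(t)\le\exp(-t^\alpha/2)$ for $t\ge t_*$. The complete periods fall into three classes.

1. *Periods with $\tau_j<t_*$.* There are at most $Ct_*^2$ of these. This follows from (13) for LPQ, and for FIFO because a pass has at most $n$ steps.

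2. *Periods with at least half their steps at down sites.* There are at most $2N_\downarrow/\Gamma$ of these.

3. *All other periods.* Here the left side of (17) is at least $n/2$, so
$$
\tau_{j+1}\ge\exp(c_1\tau_j^\alpha) \tag{18}
$$
for a constant $c_1\in(0,1)$. Also $\psi(\tau_j)$ is nonzero, hence at least $1/n$, so $\tau_j^\alpha\le2\ln n$.

Let $y_j=\alpha c_1\tau_j^\alpha/2$, which is nondecreasing in $j$. If $C_*$ is large, every period of the third class has
$$
1\le y_j\le\ln n,\qquad y_{j+1}\ge\tfrac12\alpha c_1\exp(2y_j)\ge\exp(y_j).
$$
There are therefore at most $\log^*n+1$ such periods. Including the last, incomplete period gives
$$
N_{\rm PR}/\Gamma\le\log^*n+Ct_*^2+2N_\downarrow/\Gamma+2. \tag{19}
$$
The terms after $\log^*n$ have bounded mean. This is the upper half of Theorem 1(b).

For FIFO in any dimension we have $\tau_j\ge j$. No up site is served after an update with $\tau_j>2\max_vb_v^3$, so $N_{\rm PR}\le N_\downarrow+\Gamma(2\max_vb_v^3+1)$. Equation (12) gives $\mathbb E\max_vb_v^3\le C(\ln n)^{3d}$, which proves Theorem 1(c).

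### D. Timing: lower bound

We now exhibit traps that close late. Condition (2) is not needed.

A *corridor* of length $t\ge10$ is a straight segment $x_0,\dots,x_t$ whose outside neighbors, the *walls*, all have $h<-2d$. Walls remain sinks forever and never push. Let $w_k$ be the number of walls adjacent to $x_k$, and write $h_{x_k}=w_k+g_k$. We require the following values.

- For FIFO: $g_k\in(\frac1{10},\frac15)$ for $k=0,1,t-1,t$, and $g_k\in(-\frac1{10t},0)$ otherwise.
- For LPQ: $g_0\in(-\frac14,-\frac15)$, $g_t\in(\frac13,\frac12)$, and $g_k\in(0,\frac1{10t})$ otherwise.

In both cases $\sum_kg_k>0$ and $\sum_k\max(g_k,0)<1$.

*Arcs along a corridor never close.* Both queues raise every site with $h>0$ to height at least $1$ before making any push. If a corridor site touches a wall, its corridor neighbors have $h>0$. While such a site has an open arc to a wall, its height is at most $1$, so it cannot push to those neighbors. Thus a site pushes along the corridor only after closing all its arcs to the walls.

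Let $o_k$ be the net amount that $x_k$ has sent along the corridor. If $x_k$ has never pushed along it, then $o_k\le0$. Otherwise it has sent $w_k$ to the walls and has nonnegative excess, so $o_k\le g_k$. The flow on a corridor arc is a sum of some of the $o_k$, and is therefore less than $1$.

*A draining corridor stays active for a whole period.* Call a corridor *draining* if it contains a sink or has an open arc to a wall. If it is draining at update $j$, its heights are then at most $t+1$. Since its arcs are open, each step in the corridor raises its maximum height by at most one. Its total excess is always at least $\sum_kg_k>0$. So it contains an active site throughout period $j$, and that period must be completed.

*A FIFO corridor is draining while $\tau<t/2-2$.* Consider $x_k$ with $2\le k\le t-2$. Until it first receives a push, it is a sink ($d=1$) or has an open arc to a wall ($d\ge2$). During that time it keeps the corridor draining and cannot push along it.

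Suppose it first receives a push in pass $p$. If $d=1$, it was not in the list, so it is not served before pass $p+1$. If $d\ge2$, its next step has height at most $1$ and pushes only to walls. In either case it cannot push along the corridor before pass $p+1$. The pushes thus advance from each end by at most one site per pass, and do not reach the middle site before pass $\lfloor t/2\rfloor-1$.

*An LPQ corridor is draining while $\tau<t$.* LPQ never pushes to an active site, since that site would be lower than the one being served. Each $x_k$ with $k\ge1$ has positive excess until it first pushes along the corridor, and so can receive nothing before then. By induction, these first pushes occur in the order $x_1,x_2,\dots$, and that of $x_k$ goes to $x_{k-1}$ from height at least $k$.

While $\tau<t$ we therefore have $o_t\le0$. The net amount received by $x_0$ is then at most $\sum_{0<k<t}g_k<1/10<-g_0$. This is too little for $x_0$ to close all its arcs to the walls.

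*Counting corridors.* The sample contains at least $cn/t$ disjoint positions for a corridor of length $t$ and its walls. Each is a corridor, independently, with probability at least $\exp(-Ct\ln t)$. For $t\le\sqrt{\ln n}$ the expected number is $n^{1-o(1)}$. By a Chernoff bound, with probability at least $1-C/n$ there are at least $G(t)=n\exp(-Ct^2)$ disjoint corridors of each length $10\le t\le\sqrt{\ln n}$.

On this event put $t_j=2\tau_j+10$, and suppose $t_j\le\sqrt{\ln n}$. All corridors of length $t_j$ are draining at update $j$, so period $j$ is completed. For FIFO, each full pass in the period costs at least $G(t_j)$ steps. For LPQ, some corridor receives at most $\Gamma/G(t_j)$ steps, and so always has an active site of height at most $t_j+1+\Gamma/G(t_j)$. In both cases,
$$
\tau_{j+1}\le t_j+1+\Gamma/G(t_j),\qquad\text{so}\qquad t_{j+1}\le\exp(Ct_j^2). \tag{20}
$$

For a large constant $C'$, the sequence $Y_j=C't_j^2$ then satisfies $Y_{j+1}\le\exp(Y_j)$, and $Y_0$ is a constant. At least $\log^*n-C$ periods are thus completed before $t_j$ exceeds $\sqrt{\ln n}$. This proves Theorem 1(a).

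The exceptional event contributes at most $C(\log^*n)/n$ to the mean negative part of $N_{\rm PR}/\Gamma-\log^*n$. Together with (19), this proves Theorem 1(b). ∎

## VI. General disorder and critical slowing down

In this section constants do not depend on $\Delta$.

### A. Topography in any dimension

We combine two known ideas. One is the ball-growing argument used for push-relabel with bounded heights [18]. The other is that a small uniform shift of Gaussian fields is hard to detect, as in [15,19].

Let $A\ni v$ be a down certificate for the shifted fields $h_i+\eta$, with $\eta>0$. Consider any flow for the original fields. Let $S_l$ be the set reached from $v$ by open paths in $A$ of length at most $l$. Arcs from $S_l$ to $A\setminus S_{l+1}$ carry flow $1$, and all other arcs carry at least $-1$. If $S_l$ contains no sink, then
$$
0\le e(S_l)\le h(S_l)-\kappa_A(S_l)+2[S_l,S_{l+1}\setminus S_l]
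<-\eta|S_l|+4d\,|S_{l+1}\setminus S_l|. \tag{21}
$$
So $|S_{l+1}|>(1+\eta/4d)|S_l|$ until a sink is reached.

Define $\eta$ by $(1+\eta/4d)^k=|B|$. Since $k\ge\ln|B|$, we have $\eta\le8d\ln|B|/k$. If $A\subseteq B$, the growth in (21) forces an open path of length at most $k$ from $v$ to a sink.

Let $F_\eta$ be the event that $v$ is down in the box $B$ with up boundary conditions and fields $h+\eta$. On $F_\eta$ such a certificate exists, so $u_v\le k$. By monotonicity, $F_\eta\subseteq F_0\subseteq\{v\in V^-\}$ and $\mathbb P(v\in V^-)-\mathbb P(F_0)\le m(R)$. The total variation distance between the two Gaussian laws on $B$ gives
$$
\mathbb P(F_0)-\mathbb P(F_\eta)\le\frac{\eta|B|^{1/2}}{\sqrt{2\pi}\,\Delta}\le\frac{4d\,|B|^{1/2}\ln|B|}{\Delta k}. \tag{22}
$$
Adding these bounds proves (7).

When $B$ is the whole periodic sample, $F_0=\{v\in V^-\}$ and the term $m(R)$ is absent. This completes Theorem 2(a). Summing that version over $k<n$, and using $\mathbb P(v\in V^-)=1/2$, gives (9).

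### B. Remnant sinks and topography for $d=2$

The upper bound in (8) follows from (3) and (7), with $R=\xi_{\delta/8}$ and $k$ a large multiple of $R\ln R/(\delta\Delta)$. For the lower bound we show that the set $\Sigma$ of sinks remaining at termination is sparse.

*Each remnant sink has a substantial deficit.* Fix a set $T$, the fields outside $T$, and any randomization of the order. Run the algorithm with $h_i=-5$ on $T$, and let $\beta_i\in[0,4]$ be the total flow received by $i\in T$.

For a blind order, the true run agrees with this auxiliary run as long as all sites of $T$ are sinks. Hence $\Sigma=T$ exactly when the auxiliary run leaves no sink outside $T$ and $h_i<-\beta_i$ for all $i\in T$. Given $\Sigma=T$ and the outside fields, each $-h_i$ with $i\in T$ is therefore a Gaussian conditioned to exceed $\beta_i$.

For $\Delta\le1$, the hazard rate of this Gaussian on $[0,5]$ is at most $6/\Delta^2$. So the conditional mean of the deficit $-h_i-\beta_i$ is at least $c\Delta^2$. The total final deficit $D$ thus satisfies
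$$
\mathbb E|\Sigma|\le C\Delta^{-2}\,\mathbb ED. \tag{23}
$$

*The total deficit is small.* At termination, $V^-$ contains all sinks and no positive excess, and all arcs entering it are closed. Therefore $D=-h(V^-)-|\partial V^-|$. Tile the sample by rectangles $Q$ with sides between $\ell$ and $2\ell$. Cutting $V^-$ along their boundaries gives
$$
D\le\frac{4n}{\ell}+\sum_Q\max_{S\subseteq Q}\big(|h(S)|-|\partial S|\big). \tag{24}
$$

Choose $\ell=\lfloor\exp[(2C_1\Delta)^{-4/3}]\rfloor$ and $x=1/(2\Delta)$ in (4). Each maximum in (24) is then zero except with probability $2\exp[-1/(8\Delta^2)]$, and it never exceeds $\sum_{i\in Q}|h_i|$. By the Cauchy–Schwarz inequality, its mean is at most $2|Q|\exp[-1/(16\Delta^2)]$. For small $\Delta$ this is less than $|Q|/\ell$. Hence $\mathbb E|\Sigma|\le Cn/(\Delta^2\ell)$.

A site of final height at most $\ell^{1/4}$ lies within that distance of $\Sigma$. For a uniformly chosen site,
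$$
\mathbb P(u_v\le\ell^{1/4})\le C\Delta^{-2}\ell^{-1/2},
$$
which tends to zero with $\Delta$. This proves Theorem 2(b). ∎

### C. Timing for LPQ at any disorder

Let $K<n$ be the least integer with the following property. For every flow, each down site has an open path of length at most $K$ to a sink, and each up site is reached by such a path from a site of positive excess. Lemma 1 shows that $K$ exists.

For $k\ge\ln n$, choose $\eta$ as in Sec. VI A with $|B|=n$. Let $Z$ be the set of spins that differ between the ground states for $h-\eta$ and $h+\eta$.

From a down site, follow a self-avoiding open path in $V^-$ to a sink. Within $|Z|$ bonds, the path ends or reaches a down site outside $Z$. Such a site is also down for $h+\eta$, so by (21) it is within $k$ open arcs of a sink. Up sites are treated by reversing signs. Hence $K\le|Z|+k$.

By (22) and spin-flip symmetry, $\mathbb E|Z|\le8dn^{3/2}\ln n/(\Delta k)$. Markov's inequality, followed by summation over $k$, gives
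$$
\mathbb P(K>2k)\le\frac{8dn^{3/2}\ln n}{\Delta k^2},\qquad
\mathbb EK^2\le C(1+n^{3/2}/\Delta)\ln^2n. \tag{25}
$$

By (13), at most $qn(2K+2)^2$ steps occur before the LPQ clock exceeds $2K+1$. When it does, no down site is active, because down sites have height at most $K$. Every up site then has height greater than $K+1$, so there are no outlets at that time or later. The next update gives all up sites infinite height, and the algorithm stops. Thus
$$
N_{\rm PR}\le qn(2K+2)^2+\Gamma .
$$
With (25), this proves (10) and completes Theorem 3. ∎

## VII. Summary

We have derived the scaling of the push-relabel algorithm from static properties of the RFIM ground state. A region that fixes a spin to be down bounds the height of that spin. A region that fixes a spin to be up bounds the time for which that spin can drain excess. When such regions are typically small, the time per spin is dominated by rare traps and equals $\gamma\log^*n+O(1)$. This is proved for both queues at every disorder in $d=1,2$, and for LPQ in any dimension under exponential decay. In $d=2$, the logarithm of a typical height scales as $\Delta^{-4/3}$ for every blind order of operations.

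Two questions remain open. For FIFO in $d\ge3$, up-spin domains can percolate in the paramagnetic phase, and our bounds on the time per spin leave a gap between $\log^*n$ and a power of $\ln n$. At the critical point we have only the upper bounds of Theorem 3, and the exponents measured in [5] have yet to be derived.
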